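\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}
\newtheorem{quest}{Question}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Birkhoff's theorem for Kronecker powers]%
{Birkhoff's theorem and the vertex problem for Kronecker powers of
permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
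\begin{abstract}\noindent
Let $\Omega(n,r)$ be the polytope of doubly stochastic matrices in the
span of the $r$th Kronecker powers of the $n\times n$ permutation
matrices. Doty asked for its vertices, which are known for $r=1$ and
$r\ge n-1$. We list them for $r=n-2$, and prove that the remaining
range is universal: any given rational polytope is a face of
$\Omega(n,r)$ for every $2\le r\le n-3$, once $n$ is large. For fixed
$r$, the number of vertices is $\exp\Theta(n^{2r-1}\log n)$. We also
determine, for each $r\ge2$, which permutation groups have $r$th
Kronecker powers satisfying Birkhoff's theorem.
\end{abstract}
\maketitle

\section*{Introduction}\noindent
Let $W_n$ be the symmetric group on $[n]=\{1,\dots,n\}$, and let
$P(w)=[\delta_{i,w(j)}]$ be the matrix of $w\in W_n$. For a subgroup
$G\le W_n$ and an integer $r\ge1$, put
\[
\Gamma_r(G)=\{P(g)^{\otimes r}\mid g\in G\},
\]
and let $\Omega_r(G)$ be the polytope of doubly stochastic matrices in
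the real span of $\Gamma_r(G)$. We abbreviate $\Omega_r(W_n)$ to
$\Omega(n,r)$. By Schur--Weyl duality, $\Omega(n,r)$ consists of the
doubly stochastic matrices commuting with the partition algebra on
$(\R^n)^{\otimes r}$. For $r=2$ it is also the Adams--Johnson
relaxation of the quadratic assignment problem \cite{AJ}.

Birkhoff's theorem \cite{Birkhoff} says that the vertex set of
$\Omega(n,r)$ is $\Gamma_r(W_n)$ when $r=1$. Doty
\cite[Prop.~3]{Doty} proved the same for $r\ge n-1$. He recorded a
counterexample of Roberson and Schmidt \cite{RS} for $(n,r)=(4,2)$,
together with their computation that $\Omega(4,2)$ has $162$ vertices,
and he asked for the vertices in general \cite[Question~2]{Doty}. Our
first result treats all the other values of $r$. The
\emph{transposition graph} has vertex set $W_n$, with $w$ adjacent to
$wt$ for each transposition $t$.

\begin{thm}\label{t1}
\begin{enumerate}
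\item Let $r=n-2\ge1$. The vertices of $\Omega(n,r)$, listed without
repetition, are the matrices
\[
M_U=\frac{\sum_{w\in U}\sgn(w)P(w)^{\otimes r}}{\sum_{w\in U}\sgn(w)},
\]
where $U\subset W_n$ contains every neighbor of each of its odd
elements, and both $U$ and $W_n\setminus U$ induce nonempty connected
subgraphs of the transposition graph.
\item For every rational polytope $Q$ there is an $n_0$ such that $Q$
is affinely isomorphic to a face of $\Omega(n,r)$ whenever $n\ge n_0$
and $2\le r\le n-3$.
\end{enumerate}
\end{thm}

The range of $r$ in (b) cannot be enlarged (Remark~\ref{r1}). Thus the
vertex problem has an explicit answer for $r=1$ and $r\ge n-2$, while
along any infinite sequence of other pairs $(n,r)$ it contains the
vertex problem for every rational polytope. The closest earlier
universality theorems are those of De Loera and Onn \cite{DO} for
three-way transportation polytopes and of Pr\r{u}\v{s}a and Werner
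\cite{PW} for local marginal polytopes.

One may also ask for which groups Birkhoff's theorem does extend. An
\emph{$r$-stabilizer} of $G$ is the pointwise stabilizer $G_R$ of a set
$R\subseteq[n]$ with $1\le|R|\le r$. If some $r$-stabilizer is trivial,
$G$ is said to have a \emph{base} of size at most $r$.

\begin{thm}\label{t2}
Let $G\le W_n$ and $r\ge2$. Then $\Omega_r(G)=\conv\Gamma_r(G)$ if and
only if one of the following holds.
\begin{enumerate}
\item $G$ has a base of size at most $r$.
\item There are a normal elementary abelian $2$-subgroup $N$ of $G$ and
a subgroup $A$ of index $2$ in $N$ such that the $r$-stabilizers which
are minimal under inclusion are exactly the groups $\{1,t\}$ with
$t\in N\setminus A$.
\end{enumerate}
Case {\rm(b)} occurs for every $r\ge2$.
\end{thm}

For $G=W_n$, an extension of Birkhoff's theorem to Kronecker powers was
asserted in \cite[Thm.~29]{EFP} and refuted by Filmus \cite{Filmus},
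whose examples cover even $r$ with $n\ge 2r+2$. Groups satisfying
Birkhoff's theorem at $r=1$ are called \emph{compact} by Evdokimov,
Karpinski and Ponomarenko \cite{EKP}, who settled several families,
including the Frobenius groups. In their language, Theorem~\ref{t2}
decides for every $G$ and $r\ge2$ whether the action on $[n]^r$ is
compact. We do not settle the case $r=1$ for arbitrary $G$, which is
tied to Tinhofer's problem on compact graphs \cite{Tinhofer,AKRV}.

Section~\ref{s1} translates both problems into statements about
functions on the group. Section~\ref{s2} proves Theorem~\ref{t1}(a) and
accounts for the number $162$. Theorem~\ref{t1}(b) is proved in
Section~\ref{s3} and Theorem~\ref{t2} in Section~\ref{s4}. In
Section~\ref{s5} we show that for fixed $r$ the logarithm of the number
of vertices of $\Omega(n,r)$ has order $n^{2r-1}\log n$
(Theorem~\ref{t3}).

\section{Convexity and nonnegative functions}\label{s1}\noindent
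Write $[j\mapsto i]$ for the function $g\mapsto\delta_{i,g(j)}$ on $G$,
and let $\F$ be the space of functions on $G$ that are polynomials of
degree at most $r$ in these. A left coset of an $r$-stabilizer is
called an \emph{$r$-coset}. The nonzero entries of $P(g)^{\otimes r}$,
regarded as functions of $g$, are the indicators $\one_C$ of the
$r$-cosets, and they span $\F$. Hence
\[
\Big\langle \sum_g c_gP(g)^{\otimes r},\,f\Big\rangle=\sum_g c_gf(g)
\]
is a well-defined perfect pairing between the span of $\Gamma_r(G)$ and
$\F$. The numbers $\langle M,\one_C\rangle$ are the entries of $M$ that
are not forced to vanish, and $\langle M,1\rangle$ is its common row
and column sum. The next duality is standard; for $W_n$ it underlies
the arguments of \cite{EFP,Filmus}.

\begin{prop}\label{p1}
The following are equivalent:
\begin{enumerate}
\item $\Omega_r(G)=\conv\Gamma_r(G)$.
\item Every nonnegative $f\in\F$ is a nonnegative combination of
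indicators of $r$-cosets.
\item If $f\in\F$ is nonnegative and $f(g)>0$, then $f$ is positive on
some $r$-coset containing $g$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (a) says that $\Gamma_r(G)$ generates the cone of nonnegative
matrices in its span. The dual of the cone generated by $\Gamma_r(G)$
is the cone of nonnegative functions in $\F$. The dual of the cone of
nonnegative matrices is generated by the $\one_C$. All these cones are
polyhedral, so (a) is equivalent to (b). Clearly (b) implies (c).
Given (c), subtract from $f$ the largest multiple of $\one_C$ that
keeps it nonnegative, where $C$ is an $r$-coset in its support. Then
(b) follows by induction on the size of the support.
\end{proof}

Now let $G=W_n$ and $r\le n$. A \emph{matching} is a set $\alpha$ of
pairs $j\mapsto i$ contained in the graph of a permutation; we identify
a permutation with its graph. We write $\alpha+(j\mapsto i)$ for the
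union of $\alpha$ with one pair. For $M=\sum c_wP(w)^{\otimes r}$ and
any set $\alpha$ of at most $r$ pairs, put
$x_\alpha=\sum_{w\supseteq\alpha}c_w$. This depends only on $M$, and is
zero unless $\alpha$ is a matching.

\begin{prop}\label{p2}
The map $M\mapsto x$ identifies the span of $\Gamma_r(W_n)$ with the
space of families $(x_\alpha)_{|\alpha|\le r}$, supported on matchings,
such that
\begin{equation}\label{e:lines}
\sum_{i'}x_{\alpha+(j\mapsto i')}=x_\alpha
=\sum_{j'}x_{\alpha+(j'\mapsto i)}
\qquad(|\alpha|<r;\ i,j\in[n]).
\end{equation}
The polytope $\Omega(n,r)$ is cut out by $x\ge0$ and $x_\emptyset=1$.
\end{prop}

\begin{proof}
The equations hold for each $P(w)^{\otimes r}$, and $x$ lists all
entries of $M$. Conversely, given a solution $x$, let $M$ have entry
$x_{\{j_1\mapsto i_1,\dots,j_r\mapsto i_r\}}$ in row $i_1\cdots i_r$
and column $j_1\cdots j_r$. By Schur--Weyl duality, in the form given
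in \cite[\S5]{Doty} (see also \cite{BDM}), a matrix belongs to the span
exactly when it has the following three properties: it is invariant
under simultaneous place permutations of the row and column indices;
an entry vanishes unless its pairs form a matching; and fixing the last
$r-1$ pairs leaves an $n\times n$ matrix whose row and column sums are
all equal. The first two hold by construction and the third by
\eqref{e:lines}.
\end{proof}

Setting some coordinates $x_\alpha$ equal to zero defines a face of
$\Omega(n,r)$. For example,
\begin{equation}\label{e:face}
\Omega(n',r)\text{ is isomorphic to a face of }\Omega(n,r)
\qquad(r\le n'\le n).
\end{equation}
Indeed, require $x_\alpha=0$ unless $\alpha$ extends to a permutation
fixing every $j>n'$. On this face $x_{\alpha+(j\mapsto j)}=x_\alpha$
for $j>n'$, so restriction to matchings of $[n']$ is injective. It maps
into $\Omega(n',r)$ by Proposition~\ref{p2}, and the inclusion
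$W_{n'}\le W_n$ shows that it is onto.

\section{The case $r=n-2$}\label{s2}\noindent
Here a twist by the sign character turns the nonnegative matrices into
the cone of monotone functions on a poset. The faces of such cones are
well understood \cite{Stanley}; we include the short argument.

\begin{proof}[Proof of Theorem \ref{t1}(a)]
A matching of size $n-2$ extends to one even permutation $u$ and one
odd permutation $w$. This identifies such matchings with the edges $uw$
of the transposition graph. For $M=\sum c_wP(w)^{\otimes r}$ put
$p(w)=\sgn(w)c_w$. The coordinate of $M$ at the edge $uw$ is
$p(u)-p(w)$, and every other coordinate is a sum of these. As the graph
is connected, the cone of nonnegative matrices is the cone of functions
$p$, taken modulo constants, satisfying $p(u)\ge p(w)$ on each edge.

Up to a constant, such a function is a nonnegative combination of the
indicators of its upper level sets. So every extreme ray is spanned by
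some $\one_U$, where $\emptyset\ne U\ne W_n$ and $U$ contains all
neighbors of its odd elements. The inequalities tight at $\one_U$ are
those of the edges inside $U$ or inside its complement. Therefore the
smallest face containing $\one_U$ has dimension one less than the total
number of components of these two subgraphs. It is a ray exactly when
both are connected. Different sets $U$ give different rays, and
dividing by the row sum gives $M_U$.
\end{proof}

\begin{example}\label{ex1}
Take $n=4$. Let $A$ be the set of even permutations outside $U$ and $B$
the set of odd permutations in $U$. If $A$ or $B$ is empty, we obtain
the $24$ matrices $P(w)^{\otimes2}$. Otherwise, since any two
permutations of equal parity have a common neighbor, the conditions on
$U$ say that $(A,B)$ is maximal subject to $a^{-1}b$ being a $4$-cycle
for all $a\in A$, $b\in B$. There are $24$ such pairs in which one set
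is a singleton and the other has six elements. There are $96$ in which
one set consists of two permutations differing by a $3$-cycle and the
other has three elements. There are $18$ in which each set consists of
two permutations differing by a double transposition. The total
\[
24+24+96+18=162
\]
agrees with the computation of Roberson and Schmidt. Their
counterexample \cite[Example~1]{Doty} is the vertex with $A=\{1\}$.
\end{example}

\begin{rmk}\label{r1}
If $r=n-2$, the edges on which a two-dimensional face vanishes divide
$W_n$ into four components. Each side of the face equates the values of
$p$ on two of them, so there are at most six sides. If $r=1$ or
$r\ge n-1$, all vertices are $(0,1)$-matrices, so a two-dimensional
face has at most four vertices. Hence a heptagon can be a face of
$\Omega(n,r)$ only when $2\le r\le n-3$.
\end{rmk}

\section{Proof of Theorem \ref{t1}(b)}\label{s3}\noindent
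We give two constructions, one for $n-r$ large and one for $n-r=3$.
Both start from the following normal form, in which
$y(S)=\sum_{\lambda\in S}y_\lambda$.

\begin{lem*}
Every nonempty rational polytope is affinely isomorphic to one of the
form
\begin{equation}\label{e:Q}
Q=\{y\in\R^m\mid y\ge0,\ y([m])=1,\ y(S_1)=\dots=y(S_k)\},
\end{equation}
where the sets $S_v\subseteq[m]$ have at least two elements and
$S_2=[m]\setminus S_1$.
\end{lem*}

\begin{proof}
Translate the polytope into the nonnegative orthant and introduce slack
variables, including one that makes the sum of all coordinates a
positive constant. After rescaling, the polytope is given by $u\ge0$,
$\sum u_i=1$ and finitely many homogeneous equations $\sum b_iu_i=0$
with integer coefficients. Choose an integer $p\ge2$ with
$p\ge|b_i|+2$ for all these coefficients, and replace each $u_i$ by
$2p$ copies. Include among the $S_v$ all sets containing exactly $p$
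copies of each variable. Two of these are complementary, and together
they force the copies of $u_i$ to have a common value $u_i/2p$. For
each equation $\sum b_iu_i=0$, include also a set containing $p+b_i$
copies of $u_i$ for every $i$.
\end{proof}

Fix $Q$ as in \eqref{e:Q}. The first construction stores membership in
$S_v$ in the sign of a permutation of $r$ points, which cannot be read
from $r-2$ of its values. Hiding information in a parity is a familiar
device; compare \cite{CFI}.

\begin{prop}\label{p3}
If $r\ge2$ and $n\ge r+km$, then $Q$ is affinely isomorphic to a face
of $\Omega(n,r)$.
\end{prop}

\begin{proof}
Partition $[n]$ into a block $B_0$ of size $r$, blocks
$B_v=\{v\}\times[m]$ for $1\le v\le k$, and singleton blocks. Put
$p_v=(v,1)$ and let $\pi_{v\lambda}$ be the pair
$p_v\mapsto(v,\lambda)$. For $\sigma\in\Sym(B_0)$ and $\lambda\in[m]$,
let $w(\sigma,\lambda)$ act as $\sigma$ on $B_0$, interchange $p_v$
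with $(v,\lambda)$ for every $v\ge1$, and fix all other points. Call
$(\sigma,\lambda)$ \emph{$v$-good} if either $\sigma$ is even and
$\lambda\in S_v$, or $\sigma$ is odd and $\lambda\notin S_v$.

For a matching $\alpha$, let $v(\alpha)$ be the least $v\ge1$ such that
the domain of $\alpha$ meets $B_v$, with $v(\alpha)=1$ if there is
none. Let $F$ be the face on which $x_\alpha=0$ unless
$\alpha\subseteq w(\sigma,\lambda)$ for some $v(\alpha)$-good pair. We
show that $F\cong Q$. For a probability vector $y$, let $\nu^v$ be the
convex combination of the $P(w(\sigma,\lambda))^{\otimes r}$ giving
weight $2y_\lambda/r!$ to each $v$-good pair.

Suppose that $y\in Q$. If the domain of $\alpha$ omits two points of
$B_0$, then $\nu^v_\alpha$ is independent of $v$, since we may change
the sign of $\sigma$ by transposing those points. If the domain misses
$B_1,\dots,B_k$, the same holds because $y(S_v)$ is independent of $v$.
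One of these cases applies whenever $|\alpha|<r$. Define
\[
x(y)_\alpha=\nu^{v(\alpha)}_\alpha .
\]
In any one sum in \eqref{e:lines}, the block-preserving matchings share
a value $v$ of $v(\cdot)$, and the other terms vanish. The equation for
$x(y)$ is therefore the equation for $\nu^v$. So $x(y)\in F$. The map
$y\mapsto x(y)$ is affine, and it is injective since
$x(y)_{\pi_{1\lambda}}=y_\lambda$.

Conversely, let $x\in F$. By \eqref{e:lines} and the definition of $F$,
\begin{equation}\label{e:pivot}
x_{\beta+\pi_{v\lambda}}=x_{\beta+\pi_{v\lambda}+\pi_{u\lambda}}
=x_{\beta+\pi_{u\lambda}}\qquad(|\beta|\le r-2).
\end{equation}
In particular $y_\lambda=x_{\pi_{v\lambda}}$ defines a probability
vector independent of $v$. Let $I\subset J\subset B_0$ have sizes $r-2$
and $r-1$. The two extensions of $\sigma|_I$ to $J$ within $B_0$ belong
to permutations of opposite signs. Hence
\begin{equation}\label{e:sign}
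x_{\sigma|_J+\pi_{v\lambda}}=
\begin{cases}
x_{\sigma|_I+\pi_{v\lambda}}&\text{if $(\sigma,\lambda)$ is $v$-good},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Every pair is $1$-good or $2$-good. So by \eqref{e:pivot} and
\eqref{e:sign}, the number $x_{\sigma|_I+\pi_{v\lambda}}$ depends on
neither $v$ nor $I$. It is then unchanged when $\sigma$ is multiplied
by any transposition, and so is independent of $\sigma$. Summing over
the $r!/2$ injections $I\to B_0$ shows that it equals $2y_\lambda/r!$.
Thus $x$ agrees with $\nu^v$ on all matchings with domain inside
$J\cup\{p_v\}$. For even $\sigma$ this gives
$x_{\sigma|_J}=2y(S_v)/r!$ for every $v$, whence $y\in Q$.

It remains to see that these coordinates determine a point of $F$, for
then $x=x(y)$. We have $x_\sigma=x_{\sigma|_J}$, and \eqref{e:pivot}
reduces several points $p_v$ in the domain to one. This handles all
domains inside $B_0\cup\{p_1,\dots,p_k\}$. Any other point $j$ can be
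eliminated from the domain using \eqref{e:lines}. If $j$ is a singleton
block, then $x_{\beta+(j\mapsto j)}=x_\beta$. If $j=(v,\lambda)$ with
$\lambda\ne1$, its only possible images and preimages are $j$ and
$p_v$, so
\[
x_{\beta+(j\mapsto j)}=x_\beta-x_{\beta+\pi_{v\lambda}},\qquad
x_{\beta+(j\mapsto p_v)}=x_{\beta+\pi_{v\lambda}}.\qedhere
\]
\end{proof}

The second construction works instead with the coefficients $c_w$. It
confines them to permutations moving at most twelve points, and uses
negative coefficients to impose equations.

\begin{prop}\label{p4}
For all sufficiently large $r$, the polytope $Q$ is affinely isomorphic
to a face of $\Omega(r+3,r)$.
\end{prop}

\begin{proof}
Put $n=r+3$. The permutations extending a matching of size $r$ form a
set $C=w\Sym(\tau)$ with $|\tau|=3$. Call $C$ a \emph{cell}, and write
$x_C=\sum_{w\in C}c_w$ for the corresponding coordinate. All other
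coordinates are sums of these.

\step{Step 1: rewriting the equations.}
Compute each $y(S_v)$ by adding one term at a time, using three new
variables for every addition. This replaces the equations
$y(S_1)=\dots=y(S_k)$ by an equivalent system in variables
$y_1,\dots,y_m,\dots,y_d$. It consists of \emph{additions}
$y_u=y_v+y_t$, on pairwise disjoint triples of variables, and
\emph{equalities} $y_u=y_v$, none of which joins two variables of the
same addition. On the solution space, every variable is a fixed
nonnegative integer combination of $y_1,\dots,y_m$.

\step{Step 2: encoding the system.}
Assume $n\ge3d+15$. Let $e_s$ be a $3$-cycle on $\{3s-2,3s-1,3s\}$, and
write the group $Z=\langle e_1,\dots,e_d\rangle\cong(\Z/3\Z)^d$
additively. A \emph{line} is a coset of some $\langle e_s\rangle$ in
$Z$. For $z\in Z$, the cell $z\Sym(\tau)$ meets $Z$ in a line if $\tau$
is the support of some $e_s$, and in $z$ alone otherwise. Define two
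subsets of $Z$ as follows.
\begin{itemize}
\item $A$ consists of $e_1,\dots,e_d$ and, for each addition, the
element $e_u-e_v+e_t$.
\item $B$ consists of $e_u+e_v$ for each equality, and of $e_u+e_v$,
$e_u-e_v$, $e_t-e_v$ for each addition.
\end{itemize}
Distinct elements of $A$ differ in at least two coordinates, and each
element of $B$ is collinear with exactly two elements of $A$.

Call a function $c$ on $A\cup B$ \emph{balanced} if its values sum to
zero on every line meeting both $A$ and $B$. With $y_s=-c(e_s)$, the
conditions coming from an equality are $y_u=c(e_u+e_v)=y_v$. Those
coming from an addition are
\begin{gather*}
y_u=c(e_u+e_v)+c(e_u-e_v),\qquad y_v=c(e_u+e_v),\\
y_t=c(e_t-e_v)=-c(e_u-e_v+e_t)=c(e_u-e_v).
\end{gather*}
So balanced functions correspond linearly and bijectively to solutions
of the system. Moreover $y\ge0$ if and only if $c\le0$ on $A$ and
$c\ge0$ on $B$.

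The sums $-c(A)$ and $c(B)$ have the form $\sum a_\lambda y_\lambda$
and $\sum b_\lambda y_\lambda$, over $\lambda\le m$, with integer
coefficients. Take a large integer $\kappa$. For each $\lambda\le m$,
enlarge the system by $\kappa-a_\lambda$ new variables and
$2\kappa-b_\lambda$ equalities forming a connected graph on these
variables and $y_\lambda$. Working with the enlarged system from the
start, we may assume that
\begin{equation}\label{e:norm}
-c(A)=\kappa\,y([m]),\qquad c(B)=2\kappa\,y([m]).
\end{equation}

\step{Step 3: filling the other cells through $A$.}
For each cell $a\Sym(\tau)$ with $a\in A$ that misses $B$, we choose an
\emph{auxiliary} element $a\gamma$, with $\gamma$ a $3$-cycle on
$\tau$, lying in no other cell that meets $A$. It cannot lie in a
second cell through $a$, so we need only avoid cells through other
elements $a'\in A$.

If $\tau$ is not the support of any $e_s$, either $3$-cycle will do.
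For $z=(a')^{-1}a$ moves at least six points, so $z\gamma$ could move
at most three only by fixing $\tau$ pointwise, and then $\tau$ would be
a cycle of $z$. If $\tau$ is the support of $e_s$, choose $-e_s$ when
$a=e_s$, and $a-e_s$ otherwise. The element $-e_s$ is collinear with no
other member of $A$. The same is true of $e_u-e_s$, since it is not in
$B$. Finally, if $a=e_u-e_v+e_t$, then $s\ne u,t$ because the cell
misses $B$. So $a-e_s$ is nonzero in coordinates $u,v,t$, and differs
from every other member of $A$ in at least two coordinates.

Let $\Sigma$ consist of $A$, $B$ and the auxiliary elements. Each of
its members moves at most twelve points. We shall use the following
observation.
\begin{itemize}
\item[$(*)$] If $w\notin A$ fixes pointwise a triple $\tau$ disjoint
from $[3d]$, then $w\Sym(\tau)\cap\Sigma\subseteq\{w\}$.
\end{itemize}
Indeed, suppose $w\rho\in\Sigma$ with $1\ne\rho\in\Sym(\tau)$. Then
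$w\rho\notin Z$, so it is an auxiliary element $a\gamma$. The $3$-cycle
$\gamma=a^{-1}w\rho$ agrees with $\rho$ on $\tau$. This forces
$\gamma=\rho$ and $w=a$, a contradiction.

\step{Step 4: if $x_C=0$ for all cells $C$ missing $\Sigma$, then $M$
is a linear combination of the $P(w)^{\otimes r}$ with $w\in\Sigma$.}
Here $M$ is any element of the span. Define the \emph{weight} of a
matching to be its number of pairs $j\mapsto i$ with $i\ne j$. If
$M\ne0$, choose a matching $\alpha$ of size $r$ with $x_\alpha\ne0$ and
of greatest weight. Its weight is at most $12<r$, so we may write
$\alpha=\beta+(j\mapsto j)$ with $|\beta|=r-1$.

The extensions of $\beta$ by one pair form a $4\times4$ array
$(x_{\beta+(j'\mapsto i')})$ with equal row and column sums. By
maximality its entries with $i'\ne j'$ vanish. The common sum is
therefore $x_\alpha\ne0$. It follows that the four points outside the
domain of $\beta$ are also the four points outside its image, and that
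$x_{\beta+(j'\mapsto j')}=x_\alpha$ for each of them. Thus $\alpha$
arises from a permutation $w$ by deleting three fixed points.
Exchanging these points one at a time, we get
$x_{w\Sym(\tau)}=x_\alpha$ for every triple $\tau$ of fixed points of
$w$.

Since $n\ge3d+15$, one such triple is disjoint from $[3d]$. Its cell
meets $\Sigma$, so $w\in\Sigma$ by $(*)$. Subtracting
$x_\alpha P(w)^{\otimes r}$ preserves the hypothesis. Among matchings
of size $r$, it reduces the number of nonzero coordinates of greatest
weight and creates none of larger weight. The claim follows by
induction.

\step{Step 5: the face.}
Let $F$ be the face on which $x_C=0$ whenever $C$ misses $\Sigma$ or
meets $A$. By Step~4, each $M\in F$ is
$\sum_{w\in\Sigma}c_wP(w)^{\otimes r}$ for some $c$. By $(*)$, each
$c_w$ with $w\in\Sigma\setminus A$ is an entry of $M$, and so is
nonnegative. The cells meeting $A$ say precisely that $c$ is balanced
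on $A\cup B$ and that $c_{a\gamma}=-c_a$ for each auxiliary element.
Every $a\in A$ has an auxiliary element, so $M$ determines $c$ and the
associated solution $y$ is nonnegative. Conversely, each nonnegative
solution gives in this way a nonnegative matrix with the required
zeros.

Summing $x_C=0$ over all cells meeting $A$ shows that the auxiliary
coefficients add up to $-\binom n3c(A)-2c(B)$. So by \eqref{e:norm},
\[
x_\emptyset=\sum_{w\in\Sigma}c_w
=-\Big(\binom n3-1\Big)c(A)-c(B)
=\kappa\Big(\binom n3-3\Big)y([m]).
\]
The condition $x_\emptyset=1$ therefore identifies $F$ with a dilate of
$Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(b)]
Suppose Proposition~\ref{p4} applies for $r\ge r_0$, and put
$n_0=r_0+km$. Let $n\ge n_0$ and $2\le r\le n-3$. If $r\le r_0$, use
Proposition~\ref{p3}. Otherwise use Proposition~\ref{p4} and
\eqref{e:face}.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}\noindent
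We return to an arbitrary $G\le W_n$ and assume $r\ge2$. The main point
is that an $r$-stabilizer of least order has order at most $2$. We
prove this by applying Proposition~\ref{p1}(c) to two functions, which
come from the triangle and pentagonal inequalities for the cut polytope
\cite{DL}. Filmus's counterexample \cite{Filmus} for $r=2$ is also a
triangle inequality.

\begin{prop}\label{p5}
Suppose that $\Omega_r(G)=\conv\Gamma_r(G)$ and that the least order
$h$ of an $r$-stabilizer exceeds $1$. Then $h=2$, and at least two
$r$-stabilizers have order $2$.
\end{prop}

\begin{proof}
Let $K=G_R$ be any $r$-stabilizer of order $h$. Then $|R|=r$, since
otherwise we could adjoin to $R$ a point moved by $K$. Choose distinct
$y,z\in R$ and put
\[
R'=R\setminus\{y,z\},\qquad e=\prod_{j\in R'}[j\mapsto j],\qquad
\beta=[y\mapsto y],\qquad\gamma=[z\mapsto z].
\]

\step{Step 1: every orbit of $K$ has at most two points.}
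Let $x$ be a point moved by $K$, and put $\alpha=[x\mapsto x]$ and
$L=G_{R'\cup\{x\}}$. The function
\[
f=e\,(\alpha-\alpha\beta-\alpha\gamma+\beta\gamma)
=e\,\big(\alpha(1-\beta)(1-\gamma)+(1-\alpha)\beta\gamma\big)
\]
is a nonnegative element of $\F$, supported in $K\cup L$. It is
positive at any $g\in K\setminus K_x$, hence on some $r$-coset $C=gT$.
We have $C\not\subseteq L$ since $g\notin L$. Also $C\not\subseteq K$,
since $f(1)=0$ and $|C|\ge|K|$. Thus $C$ is the union of $C\cap K$ and
$C\cap L$, which are left cosets of the proper subgroups $T\cap K$ and
$T\cap L$ of $T$. They must be complementary halves of $C$. So
$T\cap K=T\cap L$ has index $2$ in $T$ and lies in $K\cap L=K_x$. Hence
\[
h\le|T|\le2|K_x|\le|K|=h,
\]
and $|K:K_x|=2$. Note also that $|T|=h$ and $T\ne K$.

\step{Step 2: $h=2$.}
Otherwise $K_x$ moves some point $x'$. Let $\{x,\bar x\}$ and
$\{x',\bar x'\}$ be the $K$-orbits of $x$ and $x'$. The group
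$E=K_x\cap K_{x'}$ has order $h/4$. Put
\[
\xi=[x\mapsto\bar x],\qquad\xi'=[x'\mapsto\bar x'],\qquad
\ell=\beta+\gamma-\xi-\xi'.
\]
As $\ell$ takes integer values, $e\,\ell(\ell-1)$ is a nonnegative
element of $\F$. It is positive at the identity, hence on some
$r$-stabilizer $T$. Every element with $e=1$ and $\ell=2$ lies in $E$,
so $\ell\le-1$ on $T\setminus E$. Since $|T\cap E|\le|T|/4$,
\begin{equation}\label{e:mean}
\frac1{|T|}\sum_{g\in T}\ell(g)\le2\cdot\frac14-\frac34<0.
\end{equation}

The mean of $[j\mapsto i]$ over $T$ is $1/|Tj|$ if $i$ is in the orbit
$Tj$, and is $0$ otherwise. So the means of $\xi$ and $\xi'$ belong to
$\{0,\frac12,\frac13,\dots\}$. Their sum is at least $\frac34$, because
$\xi+\xi'\ge1$ on $T\setminus E$. Hence one of them, say that of $\xi$,
is $\frac12$, and $|T:T_x|=2$. On $T_x$ we have $\xi=0$, and at most
half of its elements have $\xi'=1$. The others lie in $E$. Therefore
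$|T|/4\le|E|$, which gives $|T|=h$.

Step~1 now applies to $T$, so the means of $\beta$ and $\gamma$ over
$T$ are at least $\frac12$. Those of $\xi$ and $\xi'$ are at most
$\frac12$. This contradicts \eqref{e:mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
In case (a), every singleton is an $r$-coset, so
Proposition~\ref{p1}(c) holds. In case (b), every $r$-coset is a
disjoint union of pairs $\{g,gt\}$ with $t\in N\setminus A$. Hence each
$f\in\F$ has equal sums over $gA$ and $g(N\setminus A)$, for all $g$.
If $f\ge0$ and $f(g)>0$, then $f(gt)>0$ for some $t\in N\setminus A$,
and again Proposition~\ref{p1}(c) holds.

Conversely, assume that $\Omega_r(G)=\conv\Gamma_r(G)$ and that (a)
fails. Let $\Theta$ be the set of involutions $t$ for which $\{1,t\}$
is an $r$-stabilizer. It is closed under conjugation, and
$|\Theta|\ge2$ by Proposition~\ref{p5}. For $s,t,u\in\Theta$, the
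function
\[
\one_{\{1,s\}}-\one_{\{s,st\}}+\one_{\{st,stu\}}
=\one_{\{1\}}+\one_{\{stu\}}
\]
is a nonnegative element of $\F$. Its support contains an
$r$-stabilizer, so $stu\in\Theta$. Thus all products of an odd number
of elements of $\Theta$ lie in $\Theta$, and none is $1$. The products
of even length consequently form a subgroup $A\ne1$ of index $2$ in the
normal subgroup $N=\langle\Theta\rangle$, with $N\setminus A=\Theta$.

Let $H$ be an $r$-stabilizer minimal under inclusion. Choose distinct
$s,t\in\Theta$ and put $a=st$. Then
\[
f=\one_H-\one_{\{1,s\}}+\one_{\{s,st\}}
=\one_H-\one_{\{1\}}+\one_{\{a\}}
\]
is a nonnegative element of $\F$, so $f=\sum c_C\one_C$ for some
$r$-cosets $C$ and $c_C>0$. By minimality, $H\setminus\{1\}$ contains
no $r$-coset. So $a\notin H$ and every $C$ contains $a$. Then
$\sum c_C=f(a)=1$, which forces every $C$ to contain
$H\setminus\{1\}$. Hence $H\setminus\{1\}=C\cap H$ is a coset of a
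subgroup of $H$. So $|H|-1$ divides $|H|$, and $|H|=2$. The minimal
$r$-stabilizers are therefore as described in (b).

Finally, let $a\in A$ be arbitrary and let $x\in[n]$. Since $r\ge2$,
some $t\in\Theta$ fixes both $x$ and $a(x)$. As $ta\in\Theta$ is an
involution, $ta=a^{-1}t$, and so
\[
a(x)=ta(x)=a^{-1}t(x)=a^{-1}(x).
\]
Thus $a^2=1$. Every element of $N$ has square $1$, so $N$ is elementary
abelian. Example~\ref{ex2} shows that case (b) occurs for each $r$.
\end{proof}

\begin{example}\label{ex2}
For a finite set $V$, let $N_V$ be the group of subsets of $V$ under
symmetric difference, modulo $\{\emptyset,V\}$. Take $|V|=2r+2$. The
group $G=N=N_V$ acts faithfully on the disjoint union of the
four-element sets $N_\tau$, where $\tau$ runs over the triples in $V$:
the class of $S$ acts on $N_\tau$ by adding $S\cap\tau$. Let $A$
consist of the classes of even subsets.

An $r$-stabilizer consists of the classes of the unions of components
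of a hypergraph on $V$ with at most $r$ triples. A component with $2k$
vertices needs at least $k$ triples, so some component is odd. Thus
every $r$-stabilizer meets $N\setminus A$. Conversely, if $|S|=2k+1$,
we can connect $S$ using $k$ triples and $V\setminus S$ using $r-k$
triples. The resulting $r$-stabilizer is generated by the class of $S$.
So (b) holds, although $G$ has no base of size $r$.
\end{example}

\begin{cor*}
Let $r\ge2$, and suppose that $G$ is primitive or has no nontrivial
normal $2$-subgroup. Then $\Omega_r(G)=\conv\Gamma_r(G)$ if and only if
$G$ has a base of size at most $r$. For $G=W_n$ this means $r\ge n-1$.
\end{cor*}

\begin{proof}
A nontrivial abelian normal subgroup of a primitive group is regular,
whereas in case (b) the elements of $N\setminus A$ have fixed points.
\end{proof}

\section{The number of vertices}\label{s5}\noindent
The next estimate reduces to $\log n!=\Theta(n\log n)$ when $r=1$. It
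may be compared with the work of Linial, Luria and Trakhtman
\cite{LL,LLT} on vertices of the polytope of tristochastic arrays.

\begin{thm}\label{t3}
Fix $r\ge2$, and let $v(n,r)$ be the number of vertices of
$\Omega(n,r)$. Then $\log v(n,r)=\Theta(n^{2r-1}\log n)$ as
$n\to\infty$.
\end{thm}

\begin{proof}
The system in Proposition~\ref{p2} has $O(n^{2r})$ variables and
$O(n^{2r-1})$ equations. A vertex is determined by its support, which
indexes linearly independent columns of the system. This gives the
upper bound.

For the lower bound, let $q\ge4$ be the largest power of $2$ with
$(r+2)q\le n$. Call a subset of $\FF_q^{2r}$ \emph{Latin} if it meets
every axis-parallel line exactly once. Potapov \cite{Potapov} proved
that the logarithm of the number of such sets is
$\Theta(q^{2r-1}\log q)$. We attach a different vertex to each Latin
set $\Lambda$.

Choose disjoint blocks $B_1,\dots,B_{r+2}\subseteq[n]$, each identified
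with $\FF_q$, and start from the average of $P(w)^{\otimes r}$ over
$w\in\prod_b\Sym(B_b)$. For a set $I$ of $r$ block indices, the
matchings with one pair $j_b\mapsto i_b$ inside each $B_b$, $b\in I$,
form a copy of $\FF_q^{2r}$. The average equals $q^{-r}$ there. These
coordinates enter \eqref{e:lines} only through sums along axis-parallel
lines. So we may replace them by $q^{1-r}$ times the indicator of any
Latin set and remain in $\Omega(n,r)$.

Fix $\omega\in\FF_q\setminus\{0,1\}$. Make this replacement for the
three sets $I=[r-1]\cup\{s\}$ with $s=r,r+1,r+2$, using respectively
\[
\Lambda,\qquad
\Lambda'=\Big\{\sum_{b\in I}(i_b+j_b)=0\Big\},\qquad
\Lambda''=\Big\{\sum_{b\in I}(i_b+\omega j_b)=0\Big\}.
\]
Let $z$ be a vertex of the smallest face containing the resulting
point; it vanishes wherever that point does. Let $\psi$ be the
restriction of $z$ to matchings with one pair inside each of
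$B_1,\dots,B_{r-1}$, viewed as a function on $(\FF_q^2)^{r-1}$.

If $\alpha$ belongs to one of the three Latin sets, then by
\eqref{e:lines} deleting any one pair from $\alpha$ does not change
$z_\alpha$. For $b\le r-1$ and $a\in\FF_q$, adding $(a,a)$ to
$(i_b,j_b)$ preserves $\Lambda'$. Deleting the $b$th pair shows that
this translation preserves $z$ on $\Lambda'$, and deleting the last
pair then shows that it preserves $\psi$. Likewise $\Lambda''$ shows
that adding $(\omega a,a)$ preserves $\psi$. These translations
generate $(\FF_q^2)^{r-1}$, so $\psi$ is constant, and
$z_\emptyset=1$ gives $\psi=q^{1-r}$. Hence $z_\alpha=q^{1-r}$ for
every $\alpha\in\Lambda$, and $z$ determines $\Lambda$.
\end{proof}

\begin{quest}
Does $\log v(n,r)/(n^{2r-1}\log n)$ converge for fixed $r\ge2$, and if
so, to what limit?
\end{quest}

\end{document}
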